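\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{restated}{Main Theorem (Restated)}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ccdim}{\operatorname{ccdim}}
\newcommand{\fsd}{\operatorname{fsd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title{Counting to Two Before Abstaining:\\ Convex Surrogates Whose Dimension Ignores the Number of Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classifier with a reject option either names one of $n$ classes or abstains at cost $\alpha$. Its \emph{convex calibration dimension} is the least number of real outputs with which it can be trained consistently by minimizing a convex loss. The best known construction uses $\lceil\log_2 n\rceil$ outputs when $\alpha\le 1/2$, and it has been open whether the dimension must grow with $n$. We show that it need not. The dimension is exactly $\min\{n-1,\,2\lfloor 1/(1-\alpha)\rfloor\}$ whenever $1/(1-\alpha)$ is not an integer, and is within two of this value otherwise. In particular, two outputs suffice for every $\alpha<1/2$. Three suffice for $\alpha=1/2$.

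We also 1) give a method for turning a two-stage prediction rule into a single convex loss; 2) use it to solve hierarchical classification on any tree with four outputs; 3) give a topological lower bound for arbitrary convex surrogates; and 4) show that neither the embedding dimension nor the feasible subspace bound determines the convex calibration dimension, even up to an arbitrary function.
\end{abstract}

\section{Introduction}

A diagnostic tool refers a doubtful scan to a radiologist. A voice assistant asks its user to repeat a name. A field guide on a phone answers ``some kind of warbler'' when it cannot tell the species. Each of these systems chooses among a great many labels, and each may withhold a precise answer when it is unsure.

Discrete losses are hard to optimize, so such systems are trained on a convex \emph{surrogate} loss over $\R^d$, and a \emph{link} turns the $d$ outputs into a decision. The surrogate should be \emph{calibrated}: approaching its minimum should force the optimal decision. One can always take $d=n-1$ and estimate the whole label distribution, but this is wasteful when $n$ is large. Ramaswamy and Agarwal~\cite{RA16} therefore introduced the \emph{convex calibration dimension} of a loss, the least $d$ that is possible.

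For ordinary classification nothing can be saved, as the dimension is $n-1$. Abstention changes this. Ramaswamy, Tewari and Agarwal~\cite{RTA18} showed that $\lceil\log_2n\rceil$ outputs suffice when abstaining costs at most $1/2$. Their loss became the standard example of a low-dimensional surrogate, and a test case for lower bounds~\cite{FFW20}.

No lower bound that grows with $n$ has been found, however. We show that there is none.

\paragraph{Our Results}
For each cost $\alpha$ we construct a piecewise linear calibrated surrogate whose dimension, $2\lfloor1/(1-\alpha)\rfloor$, does not depend on the number of classes. We prove that no convex surrogate with fewer than $\min\{n-1,2\lfloor1/(1-\alpha)\rfloor\}$ outputs is calibrated, unless $1/(1-\alpha)$ is an integer. At these exceptional costs our bounds differ by at most two, and at $\alpha=1/2$ by at most one. The same construction handles the tree-distance loss of hierarchical classification in dimension four.

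We then examine the two quantities that have been used to study the dimension. The embedding dimension bounds it from above, and we show that it equals $\lceil\log_2n\rceil$ for a loss of dimension at most three. The feasible subspace bound is a lower bound, and we show that it can be at most two for losses of arbitrarily large dimension.

Our main tool resembles a device in the work of Kong, Ligett and Schoenebeck~\cite{KLS16} on making truth-telling the best-paid equilibrium of peer prediction. They analyze a player through her best response, which is decided by comparing one probability with a break-even value. They then add a punishment that depends only on the \emph{other} players' reports. Such a term cannot change her best response, so the designer may use it to reshape the payoffs, provided that its cost stays below the margin protecting the desired outcome.

We divide the coordinates of a surrogate among players who share one loss. \emph{Locators} nominate labels, and a \emph{verifier} bets on whether the true label agrees with a nomination. The verifier's loss is not convex in the nominations. A punishment that depends only on the locators makes it convex and leaves the verifier's best response \emph{exactly} as it was. The punishment does disturb the locators, but they need only be approximately right, and we give them enough margin to absorb it.

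\subsection{Related Work}

The optimal rule for classification with rejection is due to Chow~\cite{Chow70}. Bartlett and Wegkamp~\cite{BW08} gave a calibrated hinge loss for two classes. For many classes and $\alpha\le1/2$, the smallest dimension we know of is that of the binary encoded predictions (BEP) surrogate of~\cite{RTA18}. For $\alpha>1/2$, the calibrated surrogates we know of have dimension linear in $n$ (see, e.g.,~\cite{MS20}). Hierarchical classification reduces to one abstain problem per level of the tree~\cite{RTA15}, which with BEP gives dimension $O(h\log n)$ for height $h$.

The general lower bound is the feasible subspace bound of~\cite{RA16}. For the abstain loss it gives at most $\lceil1/(1-\alpha)\rceil-1$, which is $1$ when $\alpha\le1/2$. Finocchiaro, Frongillo and Waggoner~\cite{FFW21} traced it to the fact that the level sets of a $d$-dimensional surrogate contain flats of codimension $d$. We use that criterion in Section~\ref{sec:fsd}.

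The most closely related work is the embedding framework of the same authors~\cite{FFW20,FFW24}. They showed that BEP embeds the abstain loss with $\alpha=1/2$, and that every embedding needs dimension at least three once $n\ge5$. They left open the exact embedding dimension, and whether embeddings can need more dimensions than general convex surrogates. We answer both questions.

Another line of work saves dimensions by requiring calibration only for low-noise distributions. Agarwal and Agarwal~\cite{AA15} do this with quantiles, and Nueve et al.~\cite{NKWF24} by placing labels at the vertices of a polytope. We also use quantiles, but our surrogates are calibrated for every distribution.

Several of our ingredients are standard. Evenly spaced quantiles are a folklore way to find frequent items. Scoring one statistic conditionally on a quantile is familiar from risk measurement~\cite{FZ16}. Adding a convex function to restore convexity is a common device in optimization. The factor two in our lower bound is the one that limits the neighborliness of polytopes.

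\section{Preliminaries and Notation}

\subsection{Prediction Setting}

There are $n\ge2$ labels $[n]=\{1,\dots,n\}$, and $\Delta_n$ is the set of distributions on them. A \emph{loss} assigns a cost $\ell(r,y)\ge0$ to each action $r$ in a finite set and each label $y$. We write $\opt(p)$ for the set of actions that minimize $\sum_yp_y\ell(r,y)$, and call these actions \emph{optimal}.

\begin{definition}[Abstain Loss]
For $\alpha\in(0,1)$, the actions are the labels and $\bot$. The loss is $\ell^\alpha(r,y)=\mathbf 1[r\ne y]$ for $r\in[n]$, and $\ell^\alpha(\bot,y)=\alpha$. We call $\tau=1-\alpha$ the \emph{break-even probability}.
\end{definition}

Thus a label $y$ is optimal iff $p_y=\max_{y'}p_{y'}\ge\tau$, and $\bot$ is optimal iff $\max_yp_y\le\tau$.

\begin{definition}[Tree-Distance Loss]
The labels and the actions are the nodes of a tree $T$ with positive edge lengths, and $\ell^T(r,y)$ is the distance from $r$ to $y$.
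\end{definition}

\subsection{Convex Surrogates}

A \emph{surrogate} of dimension $d$ consists of a nonempty convex set $U\subseteq\R^d$ and convex functions $L_y:U\to[0,\infty)$, one for each label. Let
\[L(u,p)=\sum_yp_yL_y(u),\qquad L^*(p)=\inf_{u\in U}L(u,p).\]
The infimum need not be attained. A sequence $u_t$ is \emph{minimizing} for $p$ if $L(u_t,p)\to L^*(p)$.

\begin{definition}[Calibration~\cite{RA16}]
A surrogate is \emph{calibrated} for $\ell$ if there is a link $\psi$ from $U$ to actions such that, for all $p\in\Delta_n$,
\[\inf\{L(u,p):\psi(u)\notin\opt(p)\}>L^*(p).\]
The least dimension of a calibrated surrogate is denoted $\ccdim(\ell)$.
\end{definition}

Equivalently, along every minimizing sequence the link is eventually optimal. Calibration is equivalent to statistical consistency, and $\ccdim(\ell)\le n-1$ for every loss~\cite{RA16}.

A surrogate is \emph{polyhedral} if $U$ is a polyhedron and each $L_y$ is a maximum of finitely many affine functions. Some of our surrogates live on a polytope $U$. To extend one to $\R^d$, add a large multiple of the $\ell_\infty$ distance to $U$ and link through a nearest point of $U$. This changes no minimizer.

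\subsection{Properties of Surrogates}

The first claim is used for upper bounds, and the other two for lower bounds.

\begin{claim}\label{cl:local}
Suppose that each $L(\cdot,p)$ is continuous with compact sublevel sets. Suppose also that each of its minimizers has a neighborhood on which $\psi$ takes values in $\opt(p)$. Then the surrogate is calibrated.
\end{claim}
\begin{proof}
A minimizing sequence with non-optimal links would have a subsequence converging to a minimizer.
\end{proof}

\begin{claim}\label{cl:limit}
$L^*$ is continuous on $\Delta_n$. If $p_t\to p$ and $L(u_t,p_t)-L^*(p_t)\to0$, then $u_t$ is minimizing for $p$.
\end{claim}
\begin{proof}
There are $\epsilon_t\to0$ with $p_t\ge(1-\epsilon_t)p$ in every coordinate. Losses are nonnegative, so $L(u,p_t)\ge(1-\epsilon_t)L(u,p)$ for all $u$. Hence $\liminf L^*(p_t)\ge L^*(p)$. Also $L^*(p_t)\le L(u,p_t)\to L(u,p)$ for each $u$, so $\limsup L^*(p_t)\le L^*(p)$. Finally, $L(u_t,p)\le L(u_t,p_t)/(1-\epsilon_t)\to L^*(p)$.
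\end{proof}

\begin{claim}\label{cl:dual}
For each $p$ there are affine functions $h_y$ on $\R^d$, for $y$ in the support of $p$, such that $h_y\le L_y$ on $U$ and $\sum_yp_yh_y$ is identically $L^*(p)$.
\end{claim}
\begin{proof}
Let $f_y=p_yL_y$, extended by $+\infty$ outside $U$. These functions have the same domain. So the conjugate of their sum is the infimal convolution of their conjugates, and the infimum is attained~\cite[Theorem 16.4]{Roc70}. Evaluating at $0$ gives vectors $\xi_y$ with $\sum_y\xi_y=0$ and $\sum_yf_y^*(\xi_y)=-L^*(p)$. Take $h_y(u)=(\langle\xi_y,u\rangle-f_y^*(\xi_y))/p_y$.
\end{proof}

\section{Summary of the Main Result and Its Proof}\label{sec:summary}

\subsection{Our Locate-and-Verify Surrogate}

Place the labels at the integers $1,\dots,n$, and let $m=\lfloor1/\tau\rfloor$, so that $\tau>1/(m+1)$.

\paragraph{The Locators} Locator $j\in[m]$ reports $x_j\in[1,n]$. She is scored by the pinball loss for the quantile at level $q_j=j/(m+1)$,
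\[\rho_j(x_j,y)=(1-q_j)(x_j-y)_++q_j(y-x_j)_+.\]
She \emph{nominates} the integer $y_j$ nearest to $x_j$, with ties rounded down. A label of probability at least $\tau$ covers one of these levels with room to spare.

\paragraph{The Verifier} The verifier spreads at most one unit of stake over the nominations, by choosing $z\in\R^m$ with $z\ge0$ and $\sum_jz_j\le1$. With $\varphi(t)=\max\{0,1-2|t|\}$, her loss is
\begin{equation}\label{eq:verifier}
f_y(x,z)=\sum_{j=1}^m\Big(\tau z_j-\min\{z_j,\varphi(x_j-y)\}\Big).
\end{equation}
If $x_j$ is an integer, a unit staked on $j$ costs $\tau$ and returns $1$ when the label is $x_j$.

\paragraph{The Punishment} The function $f_y$ is not convex in $x$. We repair this with
\[\Psi(t)=\sum_{i=2}^{2n}\Big|t-\frac i2\Big|,\]
whose slope rises by $2$ at each multiple of $1/2$ in $[1,n]$. The surrogate is
\begin{equation}\label{eq:surrogate}
L_y(x,z)=1+f_y(x,z)+\sum_{j=1}^m\Big(\Psi(x_j)+M\rho_j(x_j,y)\Big),\qquad M=\frac{4n+4}{\tau-1/(m+1)}.
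\end{equation}
The link abstains if $\sum_jz_j<1/2$. Otherwise it predicts a nomination with the largest stake.

\begin{example}
Let $\alpha=0.3$ and $n=10^6$. Then $m=1$, so the surrogate has two outputs, where BEP has twenty. If some label has probability at least $0.7$, then $x_1$ is that label, which is the median. The verifier stakes everything if the probability exceeds $0.7$. If every label has probability below $0.7$, she stakes nothing.
\end{example}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge2$, $\alpha\in(0,1)$ and $\tau=1-\alpha$.
\begin{enumerate}
\item We have
\[\min\{n-1,\ 2\lceil1/\tau\rceil-2\}\ \le\ \ccdim(\ell^\alpha)\ \le\ \min\{n-1,\ 2\lfloor1/\tau\rfloor\}.\]
The two sides agree whenever $1/\tau$ is not an integer. Moreover, $\ccdim(\ell^{1/2})\le3$.
\item For every tree $T$, $\ccdim(\ell^T)\le4$.
\item No function of $\ccdim$ bounds the embedding dimension from above, and no function of the feasible subspace bound bounds $\ccdim$ from above.
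\end{enumerate}
\end{theorem}

The proof has four steps. We first show that the punishment gives convexity at no cost to the verifier (Section~\ref{sec:convex}). We then compute the verifier's best responses, which gives the upper bounds (Section~\ref{sec:upper}). Next we prove the lower bound (Section~\ref{sec:lower}). Last, we define the two quantities in part 3 and separate them from $\ccdim$ (Section~\ref{sec:sep}).

\section{Making the Joint Loss Convex}\label{sec:convex}

We allow more general verifiers than \eqref{eq:verifier}, because we will need a second one for trees.

\begin{definition}
An \emph{admissible verifier} consists of a polytope $Z\subseteq\R^m$ and functions on $[1,n]^m\times Z$ of the form
\[f_y(x,z)=\sum_{j=1}^m\max\big\{A_{yj}(z_j)+b_{yj}(x_j),\ A'_{yj}(z_j)+b'_{yj}(x_j)\big\}.\]
Here $A_{yj},A'_{yj}$ are affine, and $b_{yj},b'_{yj}$ are continuous and affine between consecutive multiples of $1/2$.
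\end{definition}

\begin{theorem}\label{thm:tool}
Let $\tau>1/(m+1)$, and let $f$ be an admissible verifier. There are constants $c,C,M$ such that
\[L_y(x,z)=c+f_y(x,z)+\sum_{j=1}^m\Big(C\Psi(x_j)+M\rho_j(x_j,y)\Big)\]
is a polyhedral surrogate of dimension $2m$ with the following properties. For every $p$ and every minimizer $(x,z)$ of $L(\cdot,p)$:
\begin{enumerate}
\item[(a)] $z$ is a best response to $x$, that is, it minimizes $\sum_yp_yf_y(x,\cdot)$ over $Z$;
\item[(b)] if a set of consecutive labels $\{a,\dots,b\}$ has probability at least $\tau$, then $x_j\in[a,b]$ for some $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $C\ge0$ so that no slope of any $b_{yj}$ or $b'_{yj}$ drops by more than $2C$ at a breakpoint. Then $b_{yj}+C\Psi$ and $b'_{yj}+C\Psi$ are convex and piecewise linear. Move $C\Psi(x_j)$ inside the $j$th maximum. Both arguments of that maximum become convex and piecewise linear in $(x,z)$, and hence so does $L_y$. Choose $c$ to make every $L_y$ nonnegative.

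Part (a) holds because nothing that we added to $f_y$ depends on $z$.

For (b), let $\Lambda$ bound the absolute slopes of all the functions $b_{yj}+C\Psi$ and $b'_{yj}+C\Psi$. Put
\[\eta=\frac12\Big(\tau-\frac1{m+1}\Big),\]
and take any $M>\Lambda/\eta$. Let $F(t)=\sum_{y\le t}p_y$. The interval $[F(a-1)+\eta,\ F(b)-\eta]$ lies in $(0,1)$ and has length at least $\tau-2\eta=1/(m+1)$. So it contains $q_j$ for some $j\in[m]$.

At a non-integer $t$, the derivative of $\sum_yp_y\rho_j(t,y)$ is $F(t)-q_j$. This is at most $-\eta$ for $t<a$ and at least $\eta$ for $t>b$. The other terms of $L(\cdot,p)$ are together $\Lambda$-Lipschitz in $x_j$. If $x_j\notin[a,b]$, then moving $x_j$ toward $[a,b]$ lowers the loss at rate at least $M\eta-\Lambda>0$, which is impossible at a minimizer.
\end{proof}

The verifier \eqref{eq:verifier} is admissible, since its $j$th term is $\max\{(\tau-1)z_j,\ \tau z_j-\varphi(x_j-y)\}$. For it we may take $c=C=1$ and $\Lambda=2n+1$, which gives \eqref{eq:surrogate}.

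\section{Making the Best Response an Optimal Action}\label{sec:upper}

\subsection{Abstaining at Any Cost}

\begin{theorem}\label{thm:abstain}
The surrogate \eqref{eq:surrogate} is calibrated for $\ell^\alpha$. Hence $\ccdim(\ell^\alpha)\le2\lfloor1/\tau\rfloor$.
\end{theorem}

\begin{proof}
Fix $p$ and a minimizer $(x,z)$, with nominations $y_j$. Let $\varphi_j=\varphi(x_j-y_j)$, and note that $\varphi(x_j-y)=0$ for $y\ne y_j$. Let
\[G=\max\{0,\ \max_yp_y-\tau\}.\]
The verifier's expected payoff, the negative of her expected loss, satisfies
\begin{equation}\label{eq:chain}
\sum_j\Big(p_{y_j}\min\{z_j,\varphi_j\}-\tau z_j\Big)\ \le\ \sum_jz_j(p_{y_j}-\tau)\ \le\ G\sum_jz_j\ \le\ G.
\end{equation}

Her best response earns exactly $G$. If $G=0$, she can stake nothing. If $G>0$, then by Theorem~\ref{thm:tool}(b) some $x_j$ equals a most likely label, and she can stake everything on $j$. By Theorem~\ref{thm:tool}(a), every inequality in \eqref{eq:chain} is therefore an equality. This has two consequences.
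\begin{enumerate}
\item If $z_j>0$, then $p_{y_j}=\tau+G$, so $y_j$ is optimal. Also $\varphi_j\ge z_j>0$, so $|x_j-y_j|<1/2$.
\item If $\sum_jz_j<1$, then $G=0$, so $\bot$ is optimal.
\end{enumerate}

Now take $(x',z')$ sufficiently close to $(x,z)$. If the link abstains there, then $\sum_jz'_j<1/2$, so $\sum_jz_j<1$ and $\bot$ is optimal. Otherwise it selects some $j$ with $z'_j\ge1/(2m)$. Then $z_j>0$, so $x'_j$ also nominates $y_j$, and $y_j$ is optimal. Claim~\ref{cl:local} completes the proof.
\end{proof}

\subsection{Hierarchical Classification}

\begin{theorem}\label{thm:tree}
Every tree-distance loss has a calibrated polyhedral surrogate of dimension $4$.
\end{theorem}

Two locators suffice to find the branch that holds a majority. The verifier then decides how far down that branch to go.

\begin{proof}
Root the tree, and let depth count edges. Number the nodes in depth-first order, so that the subtree $T_v$ below $v$ consists of the integers in an interval $I_v=[a_v,b_v]$.

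\emph{Optimal actions.} Moving from the parent of $v$ to $v$ changes the expected loss by the edge length times $1-2p(T_v)$. The nodes with $p(T_v)>1/2$ form a path from the root. Let $v^*$ be the deepest of them. No step away from $v^*$ lowers the loss, so $v^*$ is optimal. More generally,
\begin{equation}\label{eq:treeopt}
p(T_v)\ge1/2\ \text{ and }\ \depth(v)\ge\depth(v^*)\quad\Longrightarrow\quad v\in\opt(p).
\end{equation}
Indeed, such a $T_v$ meets $T_{v^*}$, so $v\in T_{v^*}$. Every step from $v^*$ down to $v$ then enters a subtree of probability exactly $1/2$.

\emph{The surrogate.} Let $m=2$, $\tau=1/2$ and $Z=[0,n]^2$. Define
\[c_y(t)=\sum_{v\ne\text{root}:\ y\in T_v}\varphi\big(\dist(t,I_v)\big),\qquad f_y(x,z)=\sum_{j=1}^2|z_j-c_y(x_j)|.\]
This verifier is admissible, and we use the surrogate of Theorem~\ref{thm:tool}. For the link, let $y_j$ be the nomination of $x_j$. Let $v_j$ be the ancestor of $y_j$ at depth $\lceil z_j-1/2\rceil$, or $y_j$ itself if it is not that deep. The link outputs the deeper of $v_1$ and $v_2$, with ties broken arbitrarily.

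\emph{Calibration.} Let $(x^*,z^*)$ be a minimizer, and let $Y\sim p$. By Theorem~\ref{thm:tool}(a), $z_j^*$ is a median of $c_Y(x_j^*)$. Take $(x,z)$ so close to $(x^*,z^*)$ that $|y_j-x_j^*|\le1/2$ and $|z_j-z_j^*|<1/2$ for both $j$.

Every $I_v$ at distance less than $1/2$ from $x_j^*$ contains $y_j$. So $c_y(x_j^*)$ is at most the depth of the lowest common ancestor of $y$ and $y_j$. With probability at least $1/2$, the lowest common ancestor of $Y$ and $y_j$ therefore has depth at least $\lceil z_j^*\rceil\ge\lceil z_j-1/2\rceil$. Hence, for both $j$,
\[\depth(v_j)=\lceil z_j-1/2\rceil\qquad\text{and}\qquad p(T_{v_j})\ge1/2.\]

By Theorem~\ref{thm:tool}(b), $x_j^*\in I_{v^*}$ for some $j$. For this $j$ we have $c_y(x_j^*)\ge\depth(v^*)$ for all $y\in T_{v^*}$. Since $p(T_{v^*})>1/2$, it follows that $z_j^*\ge\depth(v^*)$, and so $\depth(v_j)\ge\depth(v^*)$. The output is optimal by \eqref{eq:treeopt}, and Claim~\ref{cl:local} applies.
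\end{proof}

\subsection{Saving a Dimension at Cost One Half}

At $\alpha=1/2$, Theorem~\ref{thm:abstain} gives dimension four. We can do better by letting all labels share one staking coordinate.

\begin{theorem}\label{thm:half}
The loss $\ell^{1/2}$ has a calibrated polyhedral surrogate on $\R^3$.
\end{theorem}

Each label $y$ receives a point $a_y$ and a direction $w_y$. Near $a_y$, moving along $w_y$ will gain $1$ on every other label and lose at most $1$ on $y$, so the break-even probability is $1/2$.

\begin{proof}
Let $u_y=(y,y^2)$, and let $J$ be rotation of the plane by a right angle. For $y\ne y'$ and $\epsilon>0$, put
\[r_{yy'}=\|u_{y'}-u_y\|_2,\qquad e_{yy'}=\frac{u_{y'}-u_y}{r_{yy'}},\qquad k_{yy'}=e_{yy'}+\frac{2\epsilon}{r_{yy'}}Je_{yy'}.\]
No three of the points $u_y$ are collinear. We can therefore fix $\epsilon$ so small that
\begin{equation}\label{eq:extreme}
\langle k_{yy''},u_{y'}-u_y\rangle<r_{yy'}\qquad\text{for all distinct }y,y',y''.
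\end{equation}
Let $a_y=(u_y,0)$ and $w_y=(-Ju_y/\epsilon,\ 1)$. Let $h_{yy'}$ be the affine function on $\R^3$ that satisfies $h_{yy'}(u,0)=\langle k_{yy'},u-u_y\rangle$ and has slope $1$ along $w_y$.

The slope of $h_{yy'}$ along $w_y-w_{y'}=(r_{yy'}Je_{yy'}/\epsilon,\ 0)$ is $2$. So its slope along $w_{y'}$ is $-1$. Thus $h_{yy'}+h_{y'y}$ has slope $0$ along $w_y$. Since $k_{y'y}=-k_{yy'}$, this sum equals $r_{yy'}$ on the plane $\R^2\times\{0\}$, and hence everywhere.

Choose $\eta>0$ such that $\eta\|w_y\|_\infty\le1$ and $\eta\|a_{y'}-a_y\|_\infty<r_{yy'}$ for all $y\ne y'$. Define
\[L_y(v)=\max\Big\{\eta\|v-a_y\|_\infty,\ \max_{y'\ne y}h_{yy'}(v)\Big\}.\]
These functions have three properties.
\begin{enumerate}
\item $L_y\ge0$, and $a_y$ is its only zero.
\item By \eqref{eq:extreme}, $a_y$ has an open neighborhood $N_y$ on which $L_{y'}=h_{y'y}$ for all $y'\ne y$.
\item $L_y+L_{y'}\ge r_{yy'}$, with equality at $a_y$.
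\end{enumerate}
Choose disjoint closed balls $B_y\subset N_y$ centered at the points $a_y$. The link predicts $y$ on $B_y$ and abstains elsewhere.

Suppose that $p_y>1/2$ for some $y$. Then
\[L(\cdot,p)=(2p_y-1)L_y+\sum_{y'\ne y}p_{y'}(L_y+L_{y'})\]
has $a_y$ as its only minimizer, and the link predicts $y$ near it.

Suppose instead that $\max_yp_y\le1/2$, so that $\bot$ is optimal. On $N_y$, the slope along $w_y$ is at most $1$ for $L_y$, and is $-1$ for every other $L_{y'}$. So $N_y$ contains a minimizer only if $p_y=1/2$, in which case $y$ is optimal too. The link is therefore optimal near every minimizer. The losses are coercive, so Claim~\ref{cl:local} applies.
\end{proof}

\section{Ruling Out Smaller Dimensions}\label{sec:lower}

The next theorem applies to every loss and every convex surrogate, whether or not its infima are attained.

\begin{theorem}\label{thm:radon}
Suppose that $\ell$ has a calibrated surrogate of dimension $d\le n-2$. Then on any $d+2$ labels there are distributions $p,p'$ with disjoint supports such that $\opt(p)\cap\opt(p')\ne\emptyset$.
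\end{theorem}

We use the topological Radon theorem.

\begin{fact}[\cite{BB79}]\label{fact:radon}
Every continuous map from a simplex with $d+2$ vertices to $\R^d$ takes the same value at two points lying in disjoint faces.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Let $\Delta$ be the simplex of distributions on the given labels, and fix an integer $t\ge1$. For $u\in U$, the set
\[O_u=\{p\in\Delta:L(u,p)<L^*(p)+1/t\}\]
is open in $\Delta$ by Claim~\ref{cl:limit}, and these sets cover $\Delta$. Take a finite subcover $O_{u_1},\dots,O_{u_N}$ and a subordinate partition of unity $\lambda_1,\dots,\lambda_N$. The map $s(p)=\sum_i\lambda_i(p)u_i$ is continuous and takes values in $U$. By convexity, $L(s(p),p)<L^*(p)+1/t$.

Fact~\ref{fact:radon} gives $p_t$ and $p'_t$ in disjoint faces with $s(p_t)=s(p'_t)$. Call this common value $v_t$. Pass to a subsequence along which the two faces and the action $r=\psi(v_t)$ are constant, $p_t\to p$, and $p'_t\to p'$. By Claim~\ref{cl:limit}, $v_t$ is minimizing for both $p$ and $p'$. Calibration gives $r\in\opt(p)\cap\opt(p')$.
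\end{proof}

\begin{corollary}\label{cor:lower}
$\ccdim(\ell^\alpha)\ge\min\{n-1,\ 2\lceil1/\tau\rceil-2\}$.
\end{corollary}

\begin{proof}
Let $k=\lceil1/\tau\rceil-1$, so that $1/k>\tau$. Suppose that there is a calibrated surrogate with $d\le n-2$ and $d\le2k-1$. One of the two distributions in Theorem~\ref{thm:radon}, say $p$, is supported on at most $\lfloor(d+2)/2\rfloor\le k$ labels. Then $\max_yp_y>\tau$, so every optimal action for $p$ is a label in its support. Such a label has probability zero under $p'$, so it is not optimal for $p'$. This is a contradiction.
\end{proof}

\section{Separating the Known Bounds to Complete the Proof}\label{sec:sep}

\subsection{The Embedding Dimension}

A polyhedral surrogate on $\R^d$ \emph{embeds} $\ell$ if the actions can be assigned distinct points $a_r$ such that $L_y(a_r)=\ell(r,y)$, and such that $r\in\opt(p)$ iff $a_r$ minimizes $L(\cdot,p)$. The least such $d$ is the \emph{embedding dimension}~\cite{FFW20}.

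\begin{theorem}\label{thm:embed}
For $n\ge3$, the embedding dimension of $\ell^{1/2}$ is $\lceil\log_2n\rceil$.
\end{theorem}

\begin{fact}[\cite{DG62}]\label{fact:dg}
Suppose that every two points of a finite set in $\R^d$ lie on distinct parallel hyperplanes that enclose the set. Then the set has at most $2^d$ points.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
The upper bound is attained by BEP, suitably scaled~\cite{RTA18,FFW24}.

For the lower bound, take an embedding, and let $p$ be uniform on two labels $y\ne y'$. Then $L^*(p)=1/2$. By Claim~\ref{cl:dual}, there is an affine function $h$ with $h\le L_y$ and $1-h\le L_{y'}$. For every label $r$ we get
\[1-\mathbf 1[r\ne y']\ \le\ h(a_r)\ \le\ \mathbf 1[r\ne y].\]
So $h(a_y)=0$, $h(a_{y'})=1$, and $0\le h(a_r)\le1$ for all labels $r$. Fact~\ref{fact:dg} gives $n\le2^d$.
\end{proof}

\subsection{The Feasible Subspace Bound}\label{sec:fsd}

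The lower bound of~\cite{RA16} can be stated as follows. For each $p$, restrict the vectors $\ell(r,\cdot)-\ell(r',\cdot)$, for $r,r'\in\opt(p)$, to the support of $p$, and take their rank. Let $\fsd(\ell)$ be the largest such rank. Then $\ccdim(\ell)\ge\fsd(\ell)$. Clearly $\fsd(\ell)\le\max_p|\opt(p)|-1$.

By Theorem~\ref{thm:abstain}, this bound is within a constant factor of the truth for the abstain loss. In general it is not.

\begin{theorem}\label{thm:fsd}
For every $d\ge1$ there is a loss $\ell$ with $\fsd(\ell)\le2$ and $\ccdim(\ell)>d$.
\end{theorem}

The loss asks for the location of a distribution on an expander, with the option to abstain. Large girth prevents many actions from tying. Expansion prevents $d$ linear statistics from certifying that abstaining is optimal.

\begin{fact}[\cite{LPS88}]\label{fact:lps}
For every prime $D-1\equiv1\pmod4$, there are connected $D$-regular graphs of arbitrarily large girth in which every adjacency eigenvalue other than $D$ has absolute value at most $2\sqrt{D-1}$.
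\end{fact}

By the expander mixing lemma, if no edge of such a graph on $n$ vertices joins a vertex of $S$ to a vertex of $W$, then $|S||W|\le4n^2/D$.

\begin{proof}[Proof of Theorem~\ref{thm:fsd}]
Let $\epsilon=1/800$ and $N=(16d/\epsilon)^d$. Take a graph as in Fact~\ref{fact:lps}, with $D\ge16N/\epsilon$ and girth greater than $40$. The labels are its $n$ vertices, and the actions are its vertices and $\bot$. Define
\[\ell(s,y)=\min\{\dist(s,y),20\}^2,\qquad\ell(\bot,y)=2.\]
Write $\Gamma(s)$ for the set of neighbors of $s$.

\emph{Step 1: at most three actions are optimal.} Let $s\ne s'$ be optimal vertices for $p$, and let $Y\sim p$. Both have expected loss at most $2$. By Markov's inequality, each is within distance $2$ of $Y$ with probability at least $7/9$. So $\dist(s,s')\le4$.

Suppose that they are not adjacent, and let $s=s_0,\dots,s_k=s'$ be a shortest path. Fix $0<i<k$ and a label $y$, and let $t=\dist(s_i,y)$. Consider the second difference
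\[\ell(s_{i-1},y)-2\ell(s_i,y)+\ell(s_{i+1},y).\]
If $t\le19$, the girth bound implies that at most one neighbor of $s_i$ is at distance $t-1$ from $y$, and the rest are at distance $t+1$. The second difference is then at least $2$. If $t\ge20$, it is at least $-80$. The latter case requires $\dist(s,y)\ge17$, which has probability at most $2/17^2<0.007$.

So the expected loss is strictly convex along the path, and $s_1$ is better than $s$ and $s'$. This is a contradiction. Optimal vertices are therefore pairwise adjacent, and since there are no triangles, there are at most two of them. Hence $\fsd(\ell)\le2$.

\emph{Step 2: a calibrated surrogate gives a flat on which $\bot$ is optimal.} Suppose that there is a calibrated surrogate of dimension at most $d$. From now on let $p$ be uniform, and let $\E$ denote expectation under $p$. A ball of radius $2$ holds fewer than half of the vertices, so $\opt(p)=\{\bot\}$.

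Take the functions $h_y$ of Claim~\ref{cl:dual}, and let $g_y$ be their gradients. Then $\E g=0$. Let $u_t$ be minimizing for $p$. Since $p$ has full support, $L_y(u_t)-h_y(u_t)\to0$ for every $y$.

Now let $p'$ satisfy $\sum_yp'_yg_y=0$. Then $\sum_yp'_yh_y$ is a constant lower bound on $L(\cdot,p')$, and $L(u_t,p')$ tends to it. So $u_t$ is also minimizing for $p'$. Since $\psi(u_t)=\bot$ eventually, $\bot\in\opt(p')$.

\emph{Step 3: each neighborhood is separated from the flat.} If $p'(\Gamma(s))\ge1-\epsilon$, then $s$ has expected loss at most $1+400\epsilon<2$, so $\bot$ is not optimal. By Step 2, the compact convex set
\[\Big\{\sum_yp'_yg_y:\ p'\in\Delta_n,\ p'(\Gamma(s))\ge1-\epsilon\Big\}\]
does not contain $0$. Let $V$ be the space of functions $y\mapsto\langle\xi,g_y\rangle$. It has dimension at most $d$, and its members have mean zero under $p$. By separation, some $v_s\in V$ has positive mean under every such $p'$.

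Scale $v_s$ so that its minimum is $-1$. Then $\E|v_s|\le2$. Let $p'$ put mass $1-\epsilon$ on a neighbor of $s$ and mass $\epsilon$ on a minimizer of $v_s$. This shows that $v_s>\epsilon$ on $\Gamma(s)$.

\emph{Step 4: expansion gives a contradiction.} Take an Auerbach basis $(b_i)$ of $V$ for the norm $\E|v|$. This means that $\E|b_i|=1$, and that every $v\in V$ has coordinates of absolute value at most $\E|v|$. The coordinates of each $v_s$ thus lie in $[-2,2]$.

Divide this cube of coordinates into at most $N$ cubes of side $\gamma=\epsilon/(4d)$. One of them contains $v_s$ for all $s$ in a set $S$ with $|S|\ge n/N$. Fix $v=v_{s_0}$ with $s_0\in S$.

Let $W$ be the set of vertices with no neighbor in $S$. Then $|W|/n\le4N/D\le\epsilon/4$. On $W$ we have $v\ge-1$. If $y\notin W$, then $y\in\Gamma(s)$ for some $s\in S$, and so
\[v(y)\ \ge\ v_s(y)-\gamma\sum_i|b_i(y)|\ >\ \epsilon-\gamma\sum_i|b_i(y)|.\]
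Averaging over $y$ gives
\[0=\E v\ \ge\ \epsilon\Big(1-\frac\epsilon4\Big)-\gamma d-\frac\epsilon4\ >\ 0,\]
which is a contradiction.
\end{proof}

\begin{restated}
If $1/(1-\alpha)$ is not an integer, then
\[\ccdim(\ell^\alpha)=\min\{n-1,\ 2\lfloor1/(1-\alpha)\rfloor\}.\]
If it is an integer $K$, then $\ccdim(\ell^\alpha)$ lies between $\min\{n-1,2K-2\}$ and $\min\{n-1,2K\}$, and it is at most $3$ when $K=2$. Every tree-distance loss has $\ccdim\le4$. There are losses with $\ccdim\le3$ and arbitrarily large embedding dimension, and losses with $\fsd\le2$ and arbitrarily large $\ccdim$.
\end{restated}

\begin{proof}
The bounds for $\ell^\alpha$ follow from Theorems~\ref{thm:abstain} and~\ref{thm:half}, Corollary~\ref{cor:lower}, and the general bound $n-1$. The bound for trees is Theorem~\ref{thm:tree}. The first separation follows from Theorems~\ref{thm:half} and~\ref{thm:embed}, and the second is Theorem~\ref{thm:fsd}.
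\end{proof}

\section{Future Directions}

We have not determined the exact constant when $1/(1-\alpha)$ is an integer. For $\alpha=1/2$ and large $n$ the answer is two or three, and for trees in general it is between two and four. Our surrogates also pay for their low dimension with steep slopes, since $M$ grows linearly in $n$. Calibration is a statement about unrestricted predictors, and we make no claim that these losses are easier to train than BEP. It would be useful to know the best trade-off between dimension and the constant in a surrogate regret bound. Finally, a characterization of $\ccdim$ for all losses remains open. Theorem~\ref{thm:fsd} shows that it must use more than the rank of the actions that tie at a single distribution.

\end{document}
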